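\documentclass{article}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\W}{\overline{W}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\supp}{\mathrm{supp}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Hyper-\v{C}ech cohomology and geometric realization\\ for simplicial parametrized groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a well sectioned simplicial group in the category of spaces over a paracompact space $B$. We study the statement, due to Stevenson, that the non-abelian cohomology $H(B,G)$ is the set of isomorphism classes of principal bundles for the fiberwise geometric realization of $G$. We prove its \v{C}ech analogue for every $B$, under a weaker hypothesis on $G$, and we prove the statement itself for locally trivial families over bases of CW homotopy type. In general the statement is false. Our main result determines the simplicial Lie groups for which it holds over every base: they are exactly those whose exponential map induces isomorphisms on all but finitely many simplicial homotopy groups. There is also an exact criterion for a class of abelian groups, and in both cases one compact metric space detects every failure.
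\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a presheaf of simplicial groups on a space $B$, with classifying complex $\W G$. A $G$-valued cocycle on an open cover $U=(U_i)$ consists of vertices $g_{ij}$ of $G$ over the double intersections, edges $g_{ijk}$ joining $g_{ij}g_{jk}$ to $g_{ik}$ over the triple intersections, and so on. Equivalently, it is a map from the \v{C}ech nerve $\check C(U)$ to $\W G$. Taking simplicial homotopy classes and refining the cover gives the \v{C}ech cohomology
\[
\check H(B,G)=\varinjlim_U \pi(\check C(U),\W G).
\]
If hypercovers are allowed in place of covers, one obtains the hyper-\v{C}ech cohomology $H(B,G)=[1,\W G]$, a set of morphisms in Jardine's local homotopy category \cite{Jardine}. There is a comparison map
\begin{equation}\label{comparison}
\check H(B,G)\to H(B,G).
\end{equation}
For an ordinary sheaf of groups both sides are the set $\check H^1(B,G)$ of isomorphism classes of torsors.

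We are concerned with the sheaf of sections of a simplicial group $G$ in the category $\cK_{/B}$ of $k$-spaces over $B$. Throughout, paracompact spaces are Hausdorff $k$-spaces. Theorem 1.1 of Stevenson's paper \cite{St} asserts that if $B$ is paracompact and $G$ is fibrant and well sectioned, then
\begin{equation}\label{statement}
H(B,G)\cong \check H^1(B,|G|),
\end{equation}
where $|G|$ is the fiberwise geometric realization. Our purpose is to find the range in which \eqref{statement} holds. It does not hold in the generality asserted. In Example~\ref{finite example} the base is a compact metric space, $G$ is a product family with finite abelian fibers in each degree, the left side of \eqref{statement} is uncountable and the right side is countable. (The proof in \cite{St} relies on Lemma 3.1 of that paper, where a Kan fibration is taken to be surjective on components.)

The first step is to prove the \v{C}ech form of the statement. Call $G$ {\em good} if its degeneracies are closed fiberwise cofibrations, and {\em locally good} if this is so over the members of an open cover of $B$. Well sectioned groups are good, and so is any ordinary parametrized group, viewed as a constant simplicial object. We write $\|\cdot\|$ for the fat realization and $[\ ,\ ]_B$ for homotopy classes over $B$.

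\begin{theorem}\label{cech theorem}
Let $B$ be paracompact and let $G$ be any simplicial group in $\cK_{/B}$. For paracompact spaces $T$ over $B$ there is a bijection, natural in $T$ and $G$,
\[
\check H(T,G)\cong [T,\|\W G\|]_B .
\]
If $G$ is locally good, then $\check H(T,G)\cong\check H^1(T,|G|)$, naturally in $T$.
\end{theorem}

For locally good $G$ the comparison map therefore becomes a map
\[
\theta\colon \check H^1(B,|G|)\to H(B,G).
\]
To say when it is a bijection we need some terminology. Let $G\langle n\rangle\subset G$ be the simplicial subgroup of simplices all of whose faces of dimension less than $n$ are trivial, and put
\[
E_n=\|\W G\langle n\rangle\| .
\]
A simplicial topological group is {\em tame} if each $G\langle n\rangle_p$, for $n,p\geq0$, is a metrizable absolute neighborhood retract (ANR). By a {\em Lie group} we mean a metrizable Lie group, modelled on a locally convex space, with an exponential map that is a local diffeomorphism at $0$. This includes discrete groups, finite dimensional and Banach Lie groups, and smooth loop groups. Simplicial Lie groups are tame (Section~\ref{sec:lie}). A simplicial group over $B$ is {\em locally trivial with fiber} $G$ if it is isomorphic to $U\times G$ over the members $U$ of an open cover.

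Finally, let $Q=[-1,1]^\NN$ be the Hilbert cube, with coordinates $x_0,x_1,\ldots$, and define a compact subset of $Q\times[0,1]$ by
\begin{equation}\label{test space}
X=(Q\times\{0\})\cup\bigcup_{m\geq1}S_m,\qquad
S_m=\partial[-1,1]^{m+1}\times\{(0,0,\ldots)\}\times\{1/m\}.
\end{equation}
Each $S_m$ is an $m$-sphere which is open and closed in $X$. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a simplicial Lie group or a tame simplicial abelian group. The following are equivalent.
\begin{enumerate}
\item[(1)] The map $\theta$ is a bijection for every locally trivial family with fiber $G$ over every paracompact space.
\item[(2)] On compact metric spaces, $H(-,G)$ is naturally isomorphic to $[-,K]$ for some CW complex $K$.
\item[(3)] The map $\theta\colon\check H^1(X,|G|)\to H(X,G)$ is surjective for the one space $X$ of \eqref{test space}.
\item[(4)] For every $k$ there is an $n\geq k$ such that $E_n\to E_k$ is zero on all homotopy groups.
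\item[(5)] For every $k$ there is an $n\geq k$ such that $E_n\to E_k$ is null-homotopic.
\end{enumerate}
If $G$ is a simplicial Lie group with simplicial Lie algebra $\fg$, they are also equivalent to
\begin{enumerate}
\item[(6)] The map of underlying simplicial sets $\exp\colon\fg\to G$ induces an isomorphism on $\pi_q$ for all sufficiently large $q$.
\end{enumerate}
\end{theorem}

On the other hand, no such condition on the fiber is needed over the bases which usually arise in geometry, even infinite dimensional ones such as loop spaces of manifolds.

\begin{theorem}\label{positive}
Let $B$ be paracompact and let $G$ be a simplicial group in $\cK_{/B}$. The map \eqref{comparison} is a bijection in each of the following cases, and hence so is $\theta$ if $G$ is locally good:
\begin{enumerate}
\item[(a)] every point of $B$ has a closed neighborhood of finite covering dimension;
\item[(b)] $B$ has the homotopy type of a CW complex and $G$ is locally trivial;
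\item[(c)] for every $k$ there is an $n\geq k$ such that $E_n\to E_k$ is homotopic over $B$ to the trivial map.
\end{enumerate}
\end{theorem}

We mention some consequences. A well pointed locally compact Hausdorff group is locally contractible, and hence is a Lie group \cite{HK}. Thus Theorem~\ref{main} decides the question for all locally compact simplicial groups allowed by the hypotheses of \cite{St}. For discrete $G$, condition (6) says that $G$ has only finitely many non-zero homotopy groups. In particular, the constant sheaf on $X$ with value a connected homotopy type is hypercomplete only if that homotopy type is truncated. Condition (2) shows that when $\theta$ fails, no other natural bijection and no other classifying complex can take its place. Moreover the functor $H(-,G)$ is not determined by the classifying space of $G$: the group $SU(2)$ satisfies (6), while its singular complex, a discrete simplicial group with an equivalent classifying space, does not.

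For tame groups which are neither Lie nor abelian we prove $(5)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, but we do not obtain an exact criterion.

Let us describe the relation to earlier work. The problem and its parametrized setting come from \cite{St} and from Roberts and Stevenson \cite{RS}, who classify bundles for ordinary well sectioned parametrized groups. Theorem~\ref{cech theorem} extends the theorem of Baez and Stevenson \cite{BS} on topological 2-groups. For discrete coefficients it corresponds to Lurie's theorem \cite[7.1.0.1]{Lurie}. Classifications up to concordance are given in \cite[Proposition 4.3]{Segal2} and \cite{BBK}, and over manifolds in \cite{BBP} and \cite[Theorem 4.1.12]{SS}. Case (a) of Theorem~\ref{positive} rests on Lurie's hypercompleteness theorem, and for discrete coefficients the homotopy invariance used in case (b) is found in \cite{HPT}.

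It is well known that \v{C}ech descent and hyperdescent can differ; see \cite[Appendix A]{DHI} and \cite[\S6.5.4]{Lurie}. The closest result to our negative one that we know of is due to Land and Volpe \cite{LV}, who show that constant sheaves on a locally weakly contractible space need not be hypercomplete. We know of no earlier determination of the coefficients for which the two theories always agree. The space $X$ is a simplified form of Borsuk's compactum \cite{Borsuk}, and the hypercover that we use on it follows the pattern of hemispheres in \cite[Appendix A]{DHI}.

The proof turns on the tower $(E_n)$. By Theorem~\ref{cech theorem} it classifies the connected covers of the sheaf of $G$-torsors. If its maps are eventually null, then that sheaf is controlled by its Postnikov tower, and so is hypercomplete. If instead spheres from arbitrarily high in the tower survive to a fixed stage, then we can place all of them on $X$ in a single hypercocycle, which no \v{C}ech cocycle can match.

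Section~\ref{sec:background} contains background on parametrized spaces and realization. In Section~\ref{sec:local} we prove two general facts about sheaves on paracompact spaces. In Section~\ref{sec:cohomology} we prove Theorem~\ref{cech theorem} and cases (a) and (b) of Theorem~\ref{positive}, and give the counterexamples. Section~\ref{sec:main} contains the proofs of Theorem~\ref{main} and of case (c).

\section{Background}\label{sec:background}

\subsection{Parametrized spaces}

Let $B$ be a Hausdorff $k$-space. The category $\cK_{/B}$ has a topological model structure whose weak equivalences are the fiber homotopy equivalences, or {\em $f$-equivalences}, and whose cofibrations are the inclusions of fiberwise NDR pairs \cite[5.2.4, 5.2.8]{MS}. Every object is cofibrant and fibrant, so the fibrancy hypothesis of \cite{St} is no restriction. From \cite{RS} we use that good simplicial objects are Reedy cofibrant, that well sectioned simplicial groups are good, and that $|\cdot|$ preserves finite products over $B$. The NDR description shows that finite products of good objects are good.

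We also use Dold's theorem \cite[Theorem 3.3]{Dold}: a map over a paracompact space is an $f$-equivalence if it is one over each member of an open cover. Recall that a paracompact space is collectionwise normal, that its cozero sets are paracompact, and that each of its open covers has an open refinement which is a countable union of discrete families \cite[\S5.1]{Engelking}.

\subsection{Fat realization}

The fat realization uses only the face maps, and so is defined for semi-simplicial objects. The next lemma is the fiberwise form of results of Segal \cite[Appendix A]{Segal2} and tom Dieck \cite{tD}.

\begin{lemma}\label{fat}
Let $Y$ be a simplicial object of $\cK_{/B}$.
\begin{enumerate}
\item[(i)] Fat realization takes levelwise $f$-equivalences to $f$-equivalences.
\item[(ii)] If $K$ is a semi-simplicial set with $\|\Delta[n]\times K\|$ contractible for all $n$, then $\|Y\times K\|\to\|Y\|$ is an $f$-equivalence.
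\item[(iii)] Simplicially homotopic maps have fat realizations which are homotopic over $B$.
\item[(iv)] If $Y$ is good, then $\|Y\|\to|Y|$ is an $f$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the gluing lemma, applied to the skeletal filtration.

For (ii), the cosimplicial space $\|\Delta[\bullet]\times K\|$ is built from free cells $\Delta([k],-)\times\Delta^k$, one for each element of $K_k$. It is therefore cofibrant in the projective model structure on cosimplicial spaces, in which every object is fibrant. The same holds for $\|\Delta[\bullet]\|$. The projection between them is a levelwise weak equivalence, hence a homotopy equivalence of cosimplicial spaces. Now take the coend with $Y$.

By (ii) with $K=\Delta[1]$, the two inclusions $\|Y\|\to\|Y\times\Delta[1]\|$ are sections of one $f$-equivalence, which gives (iii). In (iv), $Y$ is Reedy cofibrant, so the coend with $Y$ is a left Quillen functor for the Reedy structure on cosimplicial spaces. Apply it to the weak equivalence $\|\Delta[\bullet]\|\to\Delta^\bullet$ of Reedy cofibrant objects.
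\end{proof}

\begin{proposition}\label{bar}
If $B$ is paracompact and $G$ is locally good, then $\|\W G\|$ and $\|\W|G|\|$ are $f$-equivalent.
\end{proposition}

\begin{proof}
All products are over $B$. The universal bundle $WG\to\W G$ has a section in each degree, and $WG$ is simplicially contractible over $B$. Let $Z_{p,n}=(WG)_n\times G_n^p$ be the bar construction of the action of $G$ on $WG$.

For fixed $n$ this is the \v{C}ech nerve of the split map $(WG)_n\to(\W G)_n$, so $Z_{\bullet,n}\to(\W G)_n$ is a simplicial homotopy equivalence. By Lemma~\ref{fat}, the double fat realization of $Z$ is $f$-equivalent to $\|\W G\|$.

For fixed $p$, the maps $\|Z_{p,\bullet}\|\to\|G^p\|\to|G^p|=|G|^p$ are $f$-equivalences, by Lemma~\ref{fat} and Dold's theorem. They are simplicial in $p$, and $[p]\mapsto|G|^p$ is $\W|G|$. Apply Lemma~\ref{fat}(i) once more.
\end{proof}

\section{Local homotopy theory on paracompact spaces}\label{sec:local}

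\subsection{Sheaves and hypersheaves}

From now on presheaves take values in the $\infty$-category of spaces, and their limits and colimits are homotopy limits and colimits. A {\em sheaf} satisfies descent for open covers. We write $L$ for sheafification and $\cF\to\cF^h$ for hypercompletion. The following facts are taken from \cite{Lurie}.
\begin{enumerate}
\item[(S1)] The functors $L$ and $(-)^h$ preserve finite limits, and $(-)^h$ inverts exactly the stalkwise equivalences. Truncated sheaves, and their limits, are hypercomplete. Hypercomplete sheaves are modelled by Jardine's model structure (\S\S6.2.2, 6.5.2, 6.5.4).
\item[(S2)] On a paracompact space of covering dimension at most $m$, every sheaf is hypercomplete, and every sheaf with $(m-1)$-connected stalks has a global section (7.2.3.6, 7.2.1.12).
\item[(S3)] A map of pointed connected sheaves is an equivalence if it is one on loop objects. The components of the space of global sections of $K(\cP,n)$ form the sheaf cohomology group $H^n(-,\cP)$ (\S7.2.2).
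\end{enumerate}
Here a pointed sheaf is {\em connected} if every section is locally equivalent to the base point. We put
\[
\cT_G=L\W G,\qquad\text{so that}\qquad H(T,G)=\pi_0\cT_G^h(T).
\]
To make these constructions functorial in $T$, we perform them on a small full subcategory of $\cK_{/B}$ which is closed under open subspaces and contains all spaces under discussion. We then speak of sheaves on spaces over $B$. Restriction to the open sets of one space $T$ preserves sheaves, hypersheaves, $L$-equivalences and local weak equivalences. It therefore commutes with $L$ and $(-)^h$, and the choice of subcategory does not matter.

\subsection{\v{C}ech cocycles and sheafification}

Let $T$ be paracompact and let $Y$ be a presheaf on $T$ with $Y(\emptyset)$ contractible. A {\em sieve} is a downward closed family of open sets containing $\emptyset$, regarded as a subobject of the terminal presheaf. For a closed set $C\subset T$ put
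\[
\Phi_Y(C)=\varinjlim_R\Map(R,Y),
\]
the filtered colimit over the sieves whose union contains $C$. The \v{C}ech nerve of a cover is a projectively cofibrant model of the sieve that it generates, so $\pi_0\Phi_{\W G}(T)=\check H(T,G)$. The proof of the next result uses sheaves on closed sets, as in \cite[\S7.3.4]{Lurie}, and Michael's passage from local to global properties \cite{Michael}.

\begin{proposition}\label{one step}
The map $\Phi_Y(T)\to\Phi_{LY}(T)\simeq LY(T)$ is an equivalence. In particular $\check H(T,G)=\pi_0\cT_G(T)$.
\end{proposition}

\begin{proof}
{\em Step 1.} Call a presheaf $\Phi$ on the poset of closed sets {\em additive} if
\[
\Phi(C_1\cup C_2)\simeq\Phi(C_1)\times_{\Phi(C_1\cap C_2)}\Phi(C_2)
\]
and $\Phi$ takes unions of discrete families to products. We check that $\Phi_Y$ is additive.

The functor $\Map(-,Y)$ takes the union of two sieves to the pullback over their intersection. As $R_i$ ranges over the sieves covering $C_i$, the sieves $R_1\cup R_2$ are cofinal for $C_1\cup C_2$. The sieves $R_1\cap R_2$ are cofinal for $C_1\cap C_2$. Indeed, if $R$ covers $C_1\cap C_2$, separate the closed sets $C_i\setminus\bigcup R$ by disjoint open sets $O_i$, and let $R_i$ consist of $R$ and the open subsets of $O_i$; then $R_1\cap R_2=R$. Passing to the colimit gives the first condition.

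A discrete family $(C_a)$ has disjoint open neighborhoods $O_a$. The sieves $\bigcup_aR_a$, where $R_a$ covers $C_a$ by subsets of $O_a$, are cofinal for $\bigcup C_a$. We have $\Map(\bigcup R_a,Y)\simeq\prod\Map(R_a,Y)$, and the $R_a$ vary independently. This gives the second condition.

{\em Step 2.} Let $\Phi\to\Psi$ be a map of additive presheaves. Call a closed set {\em admissible} if the map is an equivalence on all of its closed subsets. Finite unions and discrete unions of admissible sets are admissible. We claim that a closed set $D$ is admissible if each of its points has an admissible neighborhood in $D$.

There are admissible sets $D_1,D_2,\ldots\subset D$ whose interiors in $D$ cover $D$. Choose a subordinate locally finite partition of unity $(\lambda_n)$ and put $\phi=\sum n\lambda_n$. Then $\phi^{-1}[k,k+1]\subset D_1\cup\dots\cup D_{k+1}$ is admissible. These sets form one discrete family for even $k$ and another for odd $k$, which proves the claim.

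{\em Step 3.} For $U$ open, let $S_U$ be the family of closed subsets of $T$ contained in $U$, regarded as a subterminal presheaf on closed sets. Put $\widetilde Y(U)=\Map(S_U,\Phi_Y)$. There is a natural map $Y\to\widetilde Y$, and $\widetilde Y(T)=\Phi_Y(T)$. We claim that $\widetilde Y$ is a sheaf.

Let $R$ be a sieve with union $U$ and put $S=\bigcup_{V\in R}S_V$. This union is the colimit of the $S_V$, since the members of $R$ containing a given closed set are stable under binary intersections. So we must show that $\Map(S_U,\Phi_Y)\simeq\Map(S,\Phi_Y)$. The presheaf
\[
\Psi(D)=\Map(S\times D,\Phi_Y)=\varprojlim_{C\in S}\Phi_Y(C\cap D)
\]
is additive, and $\Phi_Y\to\Psi$ is an equivalence on members of $S$. By Step 2 it is an equivalence on every $D\in S_U$. Taking the limit over these $D$ proves the claim.

{\em Step 4.} If $LY\simeq1$, then $Y\to\widetilde Y$ factors through $1$, so $\Phi_Y(T)$ is non-empty. Now let $f\colon Y\to Y'$ be an $L$-equivalence between presheaves that are contractible on $\emptyset$, and let $R\to Y'$ be a map from a covering sieve of $T$. Then $L(R\times_{Y'}Y)\simeq1$, so some covering sieve maps to $R\times_{Y'}Y$. Thus $\Phi_f(T)$ is surjective on $\pi_0$.

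The same applies to the iterated diagonals of $f$. Since $Y\mapsto\Phi_Y(T)$ preserves finite limits, all iterated diagonals of $\Phi_f(T)$ are surjective on $\pi_0$, and so $\Phi_f(T)$ is an equivalence. Take $Y'=LY$.
\end{proof}

\subsection{Homotopy invariance}

The following proof adapts the classical proof of the covering homotopy theorem for numerable bundles. It applies equally to $\cT_G$ and to $\cT_G^h$.

\begin{proposition}\label{invariance}
Let $\cF$ be a pointed connected sheaf on spaces over $B$, and let $T$ be a paracompact space over $B$. For every $x\in\cF(T\times I)$, the restrictions of $x$ to $T\times\{0\}$ and $T\times\{1\}$ are equivalent.
\end{proposition}

\begin{proof}
Call an open subset of $T\times I$ {\em trivializing} if $x$ is equivalent to the base point on it. Each point of $T$ has an open neighborhood $U$ and an integer $N$ such that each $U\times[(k-1)/N,k/N]$ lies in a trivializing set. For fixed $N$ this property of $U$ passes to open subsets and to disjoint unions. So $T$ is covered by countably many such sets $U_1,U_2,\ldots$, with integers $N_1,N_2,\ldots$.

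Choose a locally finite partition of unity with $\supp\lambda_n\subset U_n$. Put $\Lambda_n=\lambda_1+\dots+\lambda_n$ and
\[
\phi_{n,k}=\max\bigl(\Lambda_{n-1},\min(k/N_n,\Lambda_n)\bigr),\qquad 0\leq k\leq N_n .
\]
List these functions lexicographically as $0=\phi_0\leq\phi_1\leq\cdots$, identifying $\phi_{n,N_n}$ with $\phi_{n+1,0}$. Wherever $\phi_{n,k-1}\neq\phi_{n,k}$, we have $\lambda_n>0$ and both values lie in $[(k-1)/N_n,k/N_n]$. Hence the closures $Z_j$ of the sets $\{\phi_j\neq\phi_{j+1}\}$ form a locally finite family, and over $Z_j$ the graphs of $\phi_j$ and $\phi_{j+1}$ lie in one trivializing set. The latter remains true over an open neighborhood $V_j$ of $Z_j$.

Let $x_j\in\cF(T)$ be the pullback of $x$ along the graph of $\phi_j$. Pulling back one trivialization along both graphs gives a path from $x_j$ to $x_{j+1}$ over $V_j$. Over $V_j\setminus Z_j$ this is a path followed by its inverse. It therefore glues with the constant path over $T\setminus Z_j$. We get a path $\gamma_j$ from $x_j$ to $x_{j+1}$ in $\cF(T)$ whose restriction to $T\setminus Z_j$ is homotopic to the constant path.

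The open sets $O_j=T\setminus\bigcup_{i\geq j}Z_i$ increase to $T$, and $\phi_j=1$ on $O_j$. Let $\mathscr I$ be the sheaf on $T$ of paths from $x|_{T\times0}$ to $x|_{T\times1}$. The composites $\gamma_0\cdots\gamma_{j-1}$ define an element of $\varprojlim\pi_0\mathscr I(O_j)$. Hence $\mathscr I(T)=\varprojlim\mathscr I(O_j)$ is non-empty.
\end{proof}

\section{Non-abelian cohomology}\label{sec:cohomology}

\subsection{A universal \v{C}ech cocycle}

We use Segal's form \cite{Segal1} of Milnor's classifying space.

\begin{proof}[Proof of Theorem~\ref{cech theorem}]
Put $Y=\W G$. A cocycle $c$ on a cover $U$ of $T$ can be read as a map of simplicial spaces $\check C(U)\to Y$ over $B$. Over each $U_i$ the \v{C}ech nerve is simplicially contractible, so $\|\check C(U)\|\to T$ is an $f$-equivalence over $T$, by Lemma~\ref{fat} and Dold's theorem. It thus has a section, unique up to homotopy over $T$. Composing the section with $\|c\|$ defines, by Lemma~\ref{fat}(iii), a natural map
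\[
\rho\colon\check H(T,G)\to[T,\|Y\|]_B .
\]

Every class is represented on a cover indexed by $\NN$. To see this, refine to a countable union of disjoint families and replace each family by its union, which does not change the simplicial space $\check C(U)$. On such a cover, an {\em ordered cocycle} is a family of maps
\[
c_\sigma\colon U_\sigma=\textstyle\bigcap_{i\in\sigma}U_i\to Y_{\#\sigma-1}
\]
over $B$, for finite non-empty $\sigma\subset\NN$, compatible with the face maps. This is the same as a map to $Y$ from the subobject of non-decreasing tuples in $\check C(U)$, which is another cofibrant model of the same sieve. So ordered cocycles and cocycles represent the same classes. If $\lambda$ is a locally finite partition of unity with $\supp\lambda_i\subset U_i$, then $\rho[c]$ is represented by
\begin{equation}\label{formula}
t\mapsto[c_\sigma(t),\lambda(t)],\qquad\sigma=\{i:\lambda_i(t)>0\}.
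\end{equation}

Let $K$ be the semi-simplicial set of strictly increasing sequences in $\NN$. Then $\Delta[n]\times K$ is the order complex of $[n]\times\NN$, where $(a,i)<(b,j)$ means $a\leq b$ and $i<j$. This poset is directed, hence contractible. By Lemma~\ref{fat}(ii), the projection
\[
p\colon M=\|Y\times K\|\to\|Y\|
\]
is an $f$-equivalence. A point $[y,\tau,a]$ of $M$ has barycentric coordinates $a_i$ for $i\in\NN$. On the open set where $a_i>0$ for all $i\in\sigma$, let $u_\sigma$ select the face of $y$ given by $\sigma\subset\tau$. This defines an ordered cocycle $u$ on $M$. By Propositions~\ref{one step} and~\ref{invariance}, the rule $s\mapsto s^*u$ gives a well defined map
\[
\kappa\colon[T,M]_B\to\check H(T,G).
\]
It is surjective: given $c$ and $\lambda$ as above, the map $s(t)=[c_\sigma(t),\sigma,\lambda(t)]$ pulls $u$ back to the restriction of $c$ to the sets $\{\lambda_i>0\}$.

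Let $\mu_i(a)$ be the functions $\max(0,a_i-\frac12\max_ja_j)$, divided by their sum. They form a locally finite partition of unity on $M$ with $\supp\mu_i\subset\{a_i>0\}$. By \eqref{formula}, $\rho\kappa(s)$ is the composite of $s$ with $[y,\tau,a]\mapsto[y,\mu(a)]$. The latter map is homotopic to $p$ over $B$, along the segment from $\mu(a)$ to $a$. So $\rho\kappa=p_*$ is a bijection. Hence $\kappa$ is a bijection, and so is $\rho$.

For the last assertion, apply this to $G$ and to the constant simplicial group $|G|$, and use Proposition~\ref{bar}.
\end{proof}

\subsection{Bases of CW homotopy type}

\begin{proof}[Proof of Theorem~\ref{positive}, cases (a) and (b)]
In case (a), the map $\cT_G\to\cT_G^h$ is locally an equivalence by (S2), hence an equivalence. Now use Proposition~\ref{one step}.

In case (b), choose a CW complex $K$, maps $f\colon B\to K$ and $g\colon K\to B$, and a homotopy $h\colon B\times I\to B$ from the identity to $gf$. Replacing $K$ by the mapping telescope of its skeleta, we may suppose that $K$ satisfies (a).

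Locally trivial families with a given fiber, and their isomorphisms, form a pointed connected sheaf of groupoids. Apply Proposition~\ref{invariance} to the pullback of $G$ along $(b,t,s)\mapsto h(b,st)$. It shows that $h^*G$ is isomorphic to the pullback of $G$ along the projection $B\times I\to B$.

Let $F$ stand for either $\check H$ or $H$. By Proposition~\ref{invariance} for $\cT_G$ and $\cT_G^h$, both restrictions $F(B\times I,h^*G)\to F(B,h_t^*G)$, $t=0,1$, are bijections. Since $h_0$ is the identity, it follows that the composite
\[
F(B,G)\xrightarrow{g^*}F(K,g^*G)\xrightarrow{f^*}F(B,h_1^*G)
\]
is a bijection. So the comparison map for $(B,G)$ is a retract of the comparison map for $(K,g^*G)$, which is a bijection by (a).
\end{proof}

\subsection{Some counterexamples}\label{sec:examples}

On the space $X$ of \eqref{test space} consider the open sets
\[
O_i^\pm=\{\,|x_l|<\tfrac12\text{ for }l<i,\ \ \pm x_i>-\tfrac12\,\},\qquad i\geq0 .
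\]
The set $O_i^\pm\cap S_m$ is empty for $i>m$. For $i\leq m$ it is contractible, being the product of an open $i$-cube with the part of $\partial[-1,1]^{m+1-i}$ where $\pm x_i>-\frac12$.

Give $S^\infty$ its cell structure with two hemispheres $e_i^\pm$ in each dimension. Let $D(V)$ be the subcomplex formed by the cells $e_i^\pm$ with $V\subset O_i^\pm$. This defines a presheaf $D$ on $X$, the colimit of its skeleta $D_r$. If $i$ is the first index with $|x_i|\geq\frac12$, then the stalk at $x$ is a closed $i$-dimensional hemisphere. If there is no such index, it is $S^\infty$. Hence $D\to1$ is a stalkwise equivalence.

\begin{example}\label{finite example}
Let $G$ be the discrete simplicial abelian group whose normalized complex is $\bigoplus_{n\geq0}\ZZ/2[n]$, with zero differential. Each $G_p$ is finite, so $X\times G$ satisfies all the hypotheses of \cite[Theorem 1.1]{St}.

An ordered cocycle on a finite cover involves only finitely many summands. For a finite sum the presheaf is truncated, so \eqref{comparison} is a bijection, and both sides are a finite sum of the countable groups $H^n(X,\ZZ/2)$. Thus $\check H^1(X,|G|)=\check H(X,G)$ is countable.

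On the other hand, $H(X,G)$ is the group of maps $\ZZ\to\bigoplus_{n\geq1}\ZZ/2[n]$ in the derived category of abelian sheaves \cite{Brown,Jardine}. The sheafified cellular chain complex of $D$ resolves $\ZZ$. Given a set $J$ of positive integers, consider the cochain which is the characteristic function of $S_m$ on the cell $e_m^+$ for $m\in J$, and is zero on all other cells. It is a cocycle because $S_m\cap O_{m+1}^\pm=\emptyset$. Over $S_m$ the cochains of $D$ compute $H^*(S_m,\ZZ/2)$, and they are the cellular cochains of the $m$-sphere. So the degree $m$ part of our class is non-zero on $S_m$ exactly when $m\in J$. Thus $H(X,G)$ is uncountable.
\end{example}

\begin{example}
Local triviality cannot be dropped from Theorem~\ref{positive}(b). Let $B=Q\times[0,1]$, and replace $\ZZ/2$ above by the two-term complex of sheaves $(\ZZ/2)_{B\setminus X}\to(\ZZ/2)_B$, which resolves the constant sheaf on $X$. The \'etale spaces form a simplicial group $G$ over $B$. It is well sectioned, since the identity sections are open and closed. The set $H(B,G)$ is the uncountable set above, and the same argument shows that $\check H(B,G)$ is countable.
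\end{example}

\begin{example}
Some hypothesis on $G$ is needed for the last assertion of Theorem~\ref{cech theorem}. Let $G$ be the nerve of the group $\ZZ$ with the $2$-adic topology. Then $\check H(S^2,G)=H^2(S^2,\ZZ)=\ZZ$, while $\check H^1(S^2,|G|)=\pi_1|G|$. For any sequence $\epsilon_n\in\{0,1\}$, the loops in $|G|$ given by the edges $\epsilon_n2^n$ converge to the base point, and so can be concatenated. The resulting loop has image $\sum\epsilon_n2^n$ in each $\pi_1B(\ZZ/2^r)$. So $\pi_1|G|$ is uncountable.
\end{example}

\section{Proof of the main result}\label{sec:main}

\subsection{The tower of connected covers}

Write $\cT_n=\cT_{G\langle n\rangle}$. For each $T$, the simplicial group $G\langle n\rangle(T)$ is an Eilenberg subcomplex of the Kan complex $G(T)$. So $\W G\langle n\rangle(T)$ is the $n$-connected cover of $\W G(T)$, and sheafification gives fiber sequences
\begin{equation}\label{cover}
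\cT_n\to\cT_G\to\tau_{\leq n}\cT_G .
\end{equation}
By Theorem~\ref{cech theorem} and Proposition~\ref{one step}, $\pi_0\cT_n(T)=[T,E_n]_B$ for paracompact $T$. When $B$ is a point, $E_n$ is $n$-connected: for $m\leq n$, the sheaf of paths between two sections of $\cT_n$ over $S^m$ has a global section by (S2).

Theorem~\ref{main} will follow from three propositions.

\begin{proposition}\label{sufficient}
Let $G$ be a simplicial group in $\cK_{/B}$ satisfying condition (c) of Theorem~\ref{positive}. Then $\cT_G$ is hypercomplete on every paracompact space over $B$.
\end{proposition}

Together with Proposition~\ref{one step}, this completes the proof of Theorem~\ref{positive}.

\begin{proposition}\label{necessary}
Let $G$ be a simplicial group in $\cK$ such that $\check H(X,G)\to H(X,G)$ is surjective. If $E_k$ has the homotopy type of a CW complex, then for some $n\geq k$ the map $E_n\to E_k$ is zero on all homotopy groups.
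\end{proposition}

\begin{proposition}\label{lie}
A simplicial Lie group $G$ is tame. If it satisfies (6), then $E_n$ is contractible for all large $n$. If it does not, then $\pi_*E_n\to\pi_*E_1$ is non-zero for every $n\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first only that $G$ is tame. An ANR is well pointed and has CW homotopy type \cite{Hu}. Hence $G$ is good, and each $E_n$ has CW homotopy type \cite[Proposition A.1]{Segal2}. Locally trivial families with fiber $G$ are locally good, so $\theta$ is defined for them.

Theorem~\ref{cech theorem} gives $(1)\Rightarrow(2)$. If (2) holds, every class in $H(X,G)$ is pulled back from a compact polyhedron, where $\theta$ is a bijection by Theorem~\ref{positive}(a). This gives (3). Proposition~\ref{necessary} gives $(3)\Rightarrow(4)$. If (5) holds, Proposition~\ref{sufficient} shows that $\cT_G$ is hypercomplete on every paracompact space. For a locally trivial family the map to the hypercompletion is then an equivalence over each trivializing cozero set, hence globally. This gives (1).

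For a Lie group, Proposition~\ref{lie} gives $(4)\Rightarrow(6)\Rightarrow(5)$.

It remains to prove $(4)\Rightarrow(5)$ for abelian $G$. In this case $\W G\langle n\rangle$ is a well pointed simplicial abelian group. So $(E_n)$ is equivalent to the tower of abelian groups $|\W G\langle n\rangle|$ and homomorphisms. Their singular complexes correspond to chain complexes of abelian groups. Since $\ZZ$ has global dimension one, a composite of two chain maps which vanish on homology is zero in the derived category. Using (4) twice, we find $n$ such that $E_n\to E_k$ is null-homotopic on singular complexes. As the spaces have CW homotopy type, the map itself is null-homotopic.
\end{proof}

\subsection{Proof of Proposition~\ref{sufficient}}

Call a map of pointed sheaves on spaces over $B$ {\em negligible} if it is trivial on $\pi_0$ of sections over every paracompact space.

\begin{lemma}\label{looping}
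If $u\colon\cF\to\cF'$ is negligible and $\Omega\cF'$ is connected, then $\Omega u$ is negligible.
\end{lemma}

\begin{proof}
Let $U$ be paracompact and let $g\in\pi_1\cF(U)$. Cover $S^1$ by open arcs $A$ and $A'$ whose intersection has two components, containing points $z_0$ and $z_1$. Glue the trivial sections over $U\times A$ and $U\times A'$ using $1$ on the first component and $g$ on the second. The resulting section over $U\times S^1$ becomes trivial in $\cF'$. So there are $a\in\pi_1\cF'(U\times A)$ and $a'\in\pi_1\cF'(U\times A')$ with
\[
1=a(z_0)\,a'(z_0)^{-1},\qquad u(g)=a(z_1)\,a'(z_1)^{-1}
\]
in $\pi_1\cF'(U)$. By Proposition~\ref{invariance} for $\Omega\cF'$, we have $a(z_0)=a(z_1)$ and $a'(z_0)=a'(z_1)$. Hence $u(g)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sufficient}]
Given $k$, choose $n$ as in (c). Then $\cT_n\to\cT_k$ is negligible. The sheaf $\Omega^j\cT_k$ is connected for $j\leq k$. By Lemma~\ref{looping}, the map $\pi_j\cT_n(U)\to\pi_j\cT_k(U)$ is trivial for all $j\leq k$ and all paracompact $U$. So for each $j$ the tower $(\pi_j\cT_n(U))_n$ is pro-trivial, and the Milnor sequence shows that $\varprojlim\cT_n(U)$ is contractible.

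The cozero sets of a paracompact space $T$ are paracompact, and they form a basis closed under finite intersections. Hence $\varprojlim\cT_n$ is the terminal sheaf on $T$. By \eqref{cover},
\[
\Omega\cT_G\simeq\varprojlim_n\Omega\,\tau_{\leq n}\cT_G,
\]
which is hypercomplete by (S1). Thus $\cT_G\to\cT_G^h$ is an equivalence on loop objects. Both sheaves are pointed and connected, so the map is an equivalence by (S3).
\end{proof}

\subsection{Proof of Proposition~\ref{necessary}}

Here $B$ is a point. We use the presheaf $D$ of Section~\ref{sec:examples} to assemble classes on the spheres $S_m$.

\begin{lemma}\label{gluing}
Let $J$ be an infinite set of positive integers, and let $m\mapsto n(m)\geq k$ be strictly increasing on $J$. Given $x_m\in\pi_0\cT_{n(m)}(S_m)$ for $m\in J$, there is a class in $\pi_0\cT_k^h(X)$ whose restriction to $S_m$ is the image of $x_m$, for every $m\in J$.
\end{lemma}

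\begin{proof}
If $O$ is paracompact and contractible, then $\pi_i\cT_n(O)$ is trivial for $i\leq n$, by Proposition~\ref{invariance} for the connected sheaf $\Omega^i\cT_n$. Now $D_r|_{S_m}$ is built from cells of dimension $i\leq r$, lying over the empty or contractible sets $O_i^\pm\cap S_m$. The obstruction to extending a null-homotopy over such a cell lies in $\pi_i\cT_n(O_i^\pm\cap S_m)$. Hence every map $D_r|_{S_m}\to\cT_n|_{S_m}$ with $r\leq n$ is null-homotopic.

Define $y_r\colon D_r\to\cT_k$ on $X$ as follows. Over the finitely many $S_m$ with $m\in J$ and $n(m)<r$, it is the projection $D_r\to1$ followed by the image of $x_m$. Over the complementary open and closed set it is trivial. The maps $y_{r+1}|_{D_r}$ and $y_r$ differ only over a sphere $S_m$ with $n(m)=r$, where both are null-homotopic. So the classes of the $y_r$ are compatible, and they come from a map $y\colon D\to\cT_k$.

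Since $D\to1$ is a stalkwise equivalence, $y$ determines a class in $\pi_0\cT_k^h(X)$. Over $S_m$ we have $D_r=D$ for all large $r$, so this class restricts to the image of $x_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{necessary}]
Suppose that no such $n$ exists. Since $E_n$ is $n$-connected, we can choose $J$ and $n(m)$ as in Lemma~\ref{gluing}, and classes $x_m\in[S_m,E_{n(m)}]$ which remain essential in $E_k$. Let $y\in\pi_0\cT_k^h(X)$ be the class given by the lemma.

By \eqref{cover} and (S1), $\cT_k^h$ is the fiber of $\cT_G^h\to\tau_{\leq k}\cT_G$. So $\cT_k(X)\to\cT_k^h(X)$ is a pullback of $\cT_G(X)\to\cT_G^h(X)$, and it too is surjective on $\pi_0$. Thus $y$ comes from a map $f\colon X\to E_k$. Sheaves on $S_m$ are hypercomplete, so $f|_{S_m}$ is essential for every $m\in J$.

Replace $E_k$ by a homotopy equivalent ANR. Then $f$ extends to a neighborhood of $X$ in $Q\times[0,1]$. This neighborhood contains a set $Q\times[0,\epsilon]$, which is contractible and contains all but finitely many $S_m$. This is a contradiction.
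\end{proof}

\subsection{Proof of Proposition~\ref{lie}}\label{sec:lie}

Let $G$ be a simplicial Lie group. The group $G\langle n\rangle_p$ is the kernel of a smooth homomorphism from $G_p$ to a finite product of Lie groups. Near the identity, the exponential map identifies it with the kernel of the derivative, a metrizable locally convex space. It is therefore an ANR, by Dugundji's extension theorem and Hanner's theorem that being an ANR is a local property \cite{Hu}. So $G$ is tame.

By naturality, $\exp\colon\fg\to G$ is a pointed simplicial map. Write $\fg^\delta$ and $G^\delta$ for the underlying discrete simplicial groups. For $q\geq1$, let $K_q$ and $C_q$ be the kernel and cokernel of $\pi_q\fg^\delta\to\pi_qG^\delta$. Let $\cA_q$ and $\cP_q$ be the $q$-th homotopy sheaves of the sheaves of continuous maps to $\fg$ and to $G$.

\begin{lemma}\label{sheaves}
For $q\geq1$ there is an exact sequence of sheaves
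\[
0\to K_q\to\cA_q\to\cP_q\to C_q\to0
\]
whose outer terms are constant, and $\cA_q$ has no higher cohomology on paracompact spaces. For $m\geq3$ and $p\geq1$, the group $H^p(S^m,\cP_q)$ is $C_q$ if $p=m$, is $K_q$ if $p=m-1$, and is zero otherwise.
\end{lemma}

\begin{proof}
At a point $t$, evaluation maps the simplicial group of germs of $G$-valued functions onto $G^\delta$, and the constant functions split this map. So the stalk of $\cP_q$ is $\pi_qG^\delta\oplus\pi_qG_t^0$, where $G_t^0$ consists of the germs with value $1$ at $t$. Likewise the stalk of $\cA_q$ is $\pi_q\fg^\delta\oplus\pi_q\fg_t^0$. The exponential map respects these decompositions, and $\fg_t^0\to G_t^0$ is a bijection in every degree. This gives the exact sequence.

The sheaf $\cA_q$ is a module over the continuous real functions, hence is fine. So $H^p(S^m,\cA_q/K_q)=H^{p+1}(S^m,K_q)$ for $p\geq1$. The last assertion follows from the long exact sequence of $0\to\cA_q/K_q\to\cP_q\to C_q\to0$.
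\end{proof}

\begin{proof}[Proof of Proposition~\ref{lie}]
For $q\geq1$, the fiber sequence $\cT_{q+1}\to\cT_q\to K(\cP_q,q+1)$ gives an exact sequence of pointed sets
\begin{equation}\label{sequence}
H^q(S^m,\cP_q)\to[S^m,E_{q+1}]\to[S^m,E_q]\to H^{q+1}(S^m,\cP_q).
\end{equation}

Suppose that $K_q=C_q=0$ for all $q\geq n$, where $n\geq1$. Then $\cP_q=\cA_q$, so $[S^m,E_{q+1}]\to[S^m,E_q]$ is surjective for all $q\geq n$ and all $m$. Since $E_q$ is $q$-connected, $E_n$ is weakly contractible. It has CW homotopy type, so it is contractible.

Suppose instead that (6) fails. Then there are arbitrarily large $q\geq2$ with $C_q\neq0$ or $K_q\neq0$. Put $m=q+1$ in the first case and $m=q+2$ in the second. By Lemma~\ref{sheaves}, there is a non-zero class in $H^{q+1}(S^m,\cP_q)$. Its sheaf of lifts to $\cT_q$ has $(q+1)$-connected stalks, and $q+1\geq m-1$. So by (S2) it lifts to an essential map $S^m\to E_q$.

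For $1\leq r<q$ we have $r\leq m-2$, so $H^r(S^m,\cP_r)=0$ by Lemma~\ref{sheaves}. By \eqref{sequence}, the map $[S^m,E_{r+1}]\to[S^m,E_r]$ takes essential maps to essential maps. Hence our sphere is essential in $E_1$. Thus $\pi_*E_q\to\pi_*E_1$ is non-zero for arbitrarily large $q$, and therefore for every $q\geq1$.
\end{proof}

\end{document}
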